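\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\newtheorem{openproblem}{Open Problem}
\newenvironment{proofclaim}{\noindent\emph{Proof of the claim.}}{\hfill$\diamond$\medskip}
\newcommand{\SB}{\textsc{Swap Bribery}$_\infty$}
\newcommand{\IPM}{\textsc{Inv-Perm-Max}}
\newcommand{\tonow}{\,$\triangleright$\,}
\newcommand{\rev}[1]{\overleftarrow{#1}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}

\title{Two Prices Suffice:\\ Borda Swap Bribery in the Society Continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the society continuum, a briber may change the ranking of any fraction of a voter type. Kouteck\'y, Melissinos, Vu, and Sabater showed that Borda-\textsc{Swap Bribery} in this model is polynomial-time solvable with unit costs, and NP-hard under Turing reductions with general costs. They left open the case of \emph{uniform} costs, where each type has one price per swap. Its pricing problem, \IPM, asks for a permutation maximizing a linear function minus the number of inversions.

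We prove that \IPM{} is strongly NP-hard. We deduce that Borda-\textsc{Swap Bribery} in the continuum is strongly NP-complete with uniform costs, even if all types but one have the same price. For scoring protocols with two distinct gaps between consecutive scores, the problem is strongly NP-complete already with unit costs. In contrast, for Borda with arbitrary positive costs it is fixed-parameter tractable in the ratio between the largest and the smallest cost.

All our reductions are many-one. They transfer hardness from pricing to bribery by adding voters who pin the optimal dual solution to a prescribed point.
\end{abstract}

\section{Introduction}

Some groups of voters are cheaper to persuade than others. A campaign that divides the electorate into segments will therefore attach a price to each segment, and will ask what share of each it should try to move. The simplest model of this situation charges one fixed price for every swap of adjacent candidates within a segment.

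Kouteck\'y, Melissinos, Vu, and Sabater~\cite{KMVS} began the complexity-theoretic study of such questions in the \emph{society continuum}, where a population is a divisible mass spread over finitely many types. We follow them in marking continuous problems by the subscript $\infty$. For Borda-\SB{} they settled two extremes. If all swaps cost the same, then it suffices to shift the preferred candidate up, and a small linear program finds the optimum. If the costs may depend arbitrarily on the swapped candidates, then the problem is NP-hard.

Between the extremes lies the model with one price per segment, called \emph{uniform} costs. It leads to the following question~\cite[Open Problem~1]{KMVS}: given $y\in\mathbb Q^n$, can one find in polynomial time a permutation $\rho$ of $[n]$ that maximizes
\[
 f(\rho)=\sum_{i=1}^n y_i\,\rho(i)-\inv(\rho)\,?
\]
We show that the answer is no unless $P=NP$, and we determine what this means for bribery.

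\subsection{Our Contribution}

Definitions are in Section~\ref{sec:prelim}. Table~\ref{tab} compares our results with those of~\cite{KMVS}.

\paragraph{Techniques.}
We work with the Configuration LP of~\cite{KMVS}, and in both directions we control where its dual optimum lies. For the algorithm, we confine the dual to a small simplex, on which pricing is easy. For hardness, we add voter types that force the dual to one chosen point, at which pricing is hard. The optimal bribery cost is then an explicit constant minus the optimum of a single pricing instance.

\paragraph{Tractable cases.}
Let $\kappa$ be the ratio between the largest and the smallest swap cost. We solve Borda-\SB{} in time $2^{O(\kappa^2)}\poly(L)$ for general positive costs, and in time $2^{O(\kappa)}\poly(L)$ for uniform costs (Theorem~\ref{thm:fpt}). Here $L$ is the input length and $m$ will be the number of candidates. The algorithm of~\cite[Corollary~1]{KMVS} covers $\kappa=1$. With uniform costs, ours remains polynomial up to $\kappa=O(\log m)$.

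\paragraph{Hardness.}
We prove that \IPM{} is strongly NP-hard (Theorem~\ref{thm:ipm}), and that Borda-\SB{} is strongly NP-complete with uniform costs and only two prices (Theorem~\ref{thm:borda}). This holds even for $\kappa\le m^{\varepsilon}$. It strengthens~\cite[Corollary~4]{KMVS}, which uses costs that depend on the swapped pair, unbribable voters, and a Turing reduction. Uniform costs are additively separable, so that open case is settled as well. Finally, a change of slope in the score vector can replace the second price. This gives NP-completeness for scoring protocols with unit costs (Theorem~\ref{thm:unit}), also open in~\cite{KMVS}.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}lcccc@{}}
\toprule
rule & unit & uniform, add.\ separable & general & parameter $\kappa$\\
\midrule
Borda & P\tonow P & ?\tonow\textbf{NP-c}$^{\ref{thm:borda}}$ & NP-h$^{\mathrm T}$\tonow\textbf{NP-c}$^{\ref{thm:borda}}$ & ?\tonow\textbf{FPT}$^{\ref{thm:fpt}}$\\
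scoring protocols & ?\tonow\textbf{NP-c}$^{\ref{thm:unit}}$ & ?\tonow\textbf{NP-c}$^{\ref{thm:borda}}$ & NP-h$^{\mathrm T}$\tonow\textbf{NP-c}$^{\ref{thm:borda}}$ & ?\tonow\textbf{NP-c at $\kappa=1$}$^{\ref{thm:unit}}$\\
\bottomrule
\end{tabular}
\caption{\SB{} by cost model: the status in~\cite{KMVS}\tonow the status now. Bold entries are new, and numerical superscripts refer to our theorems. The superscript T marks Turing reductions.}
\label{tab}
\end{table}

\subsection{Related Work}

\paragraph{Swap bribery with restricted costs.}
Elkind, Faliszewski, and Slinko~\cite{EFS} introduced discrete \textsc{Swap Bribery}. For $k$-Approval, Dorn and Schlotter~\cite{DS} found it tractable with unit costs and NP-hard with two different costs. For Borda with unit costs, Baumeister, Hogrebe, and Rey~\cite{BHR} showed that shifting the preferred candidate suffices, and the algorithm of~\cite{KMVS} rests on this fact. With unequal costs we cannot restrict the briber to shifts, but we can still use them to bound the dual variables.

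\paragraph{Linear ordering problems.}
\IPM{} is a weighted feedback arc set problem on a tournament. Conitzer~\cite{Con} proved hardness for tournaments using large blocks of identical vertices to encode variables and single vertices to test clauses. Peters~\cite{Pet} and Madarasi~\cite{Mad} recently used reductions of this shape to prove that Kemeny aggregation is NP-hard for three voters. We borrow this architecture too. Their tournaments are not available to us, because all our arc weights must come from one linear order and one number per vertex. The gadgets that meet this restriction are the new part of our reduction. On the algorithmic side, Betzler et al.~\cite{Bet} compute Kemeny rankings by dynamic programming when candidates have bounded displacement, and Lemma~\ref{lem:pricing} ends with a program of that kind.

\paragraph{From pricing to the primal problem.}
The hardness proofs of~\cite{KMVS} use the equivalence of separation and optimization~\cite{GLS}, and so call a bribery algorithm many times. They then encode target margins by unbribable voters. We also pad with pairs of nearly reversed rankings, as they do and as goes back to McGarvey~\cite{McG}, but our padding has to withstand bribery at a moderate price.

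\section{Preliminaries}\label{sec:prelim}

We use the model of~\cite{KMVS}.

\paragraph{Elections.}
There is a set $C$ of $m$ candidates, among them a preferred candidate $c^*$. In a ranking $\rho$, candidate $c$ has position $\rank(c,\rho)$, with $1$ at the top. A \emph{scoring protocol} is given in the input as a vector $s_1\ge\dots\ge s_m$, and its \emph{gaps} are the numbers $s_j-s_{j+1}$. Borda has all gaps equal to $1$. The \emph{margin} of $c^*$ over $c$ in $\rho$ is $d_{\rho,c}=s_{\rank(c^*,\rho)}-s_{\rank(c,\rho)}$.

\paragraph{Types and moves.}
Each type $t\in[\tau]$ has a ranking $\sigma_t$, a mass $\mu_t\ge0$, and a cost $\delta_t(c,c')\ge0$ for each unordered pair of candidates. Moving a unit of its mass to $\rho$ costs $\pi_t(\rho)$, the sum of $\delta_t$ over the pairs on which $\sigma_t$ and $\rho$ disagree. Costs are \emph{uniform} if each $\delta_t$ is a constant, the \emph{price} of $t$, and \emph{unit} if all prices are $1$. They are \emph{additively separable} if swapping the candidates at positions $j<j'$ of $\sigma_t$ costs $a^t_j+b^t_{j'}$.

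The problem \SB{} asks for a cheapest \emph{move} $x$ that makes $c^*$ a winner, ties allowed:
\begin{equation}\label{eq:lp}
\min\sum_{t,\rho}\pi_t(\rho)x_{t\to\rho}\quad\text{s.t.}\quad
\sum_\rho x_{t\to\rho}=\mu_t\ \ (t\in[\tau]),\quad
\sum_{t,\rho}d_{\rho,c}\,x_{t\to\rho}\ge0\ \ (c\ne c^*),\quad x\ge0.
\end{equation}
The decision version asks whether the optimum is at most a given budget. It is in NP, because an optimal vertex has at most $\tau+m-1$ nonzero coordinates, each of polynomial encoding length.

\paragraph{Permutations.}
We view a permutation $\rho$ of $[n]$ as an order of \emph{items}, with item $i$ at position $\rho(i)$. The order $1,\dots,n$ is the \emph{initial order}, and $\inv(\rho)$ counts the pairs $i<j$ with $\rho(i)>\rho(j)$.

\begin{center}
\begin{minipage}{0.92\linewidth}
\hrule\smallskip
\textbf{\IPM}\\
\textbf{Input:} Values $y_1,\dots,y_n\in\mathbb Q$.\\
\textbf{Output:} A permutation $\rho$ maximizing $f(\rho)=\sum_i y_i\rho(i)-\inv(\rho)$.
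\smallskip\hrule
\end{minipage}
\end{center}

\paragraph{Linear programming with oracles.}
Only the algorithm needs the following tool.

\begin{proposition}[{\cite[Theorem~6.4.9 and Lemma~6.5.15]{GLS}}]\label{prop:gls}
Suppose that an LP in nonnegative variables has $N$ further constraints, a finite optimum, and coefficients of encoding length at most $\varphi$. Suppose that an oracle, given a rational point, returns a violated constraint of the dual LP or reports that none exists. Then an optimal primal solution with at most $N$ nonzero variables can be computed in oracle time $\poly(N,\varphi)$.
\end{proposition}

\section{Positive Results}

In this section all swap costs are finite and positive, and the rule is Borda. Let $\delta_{\max}$ and $\delta_{\min}$ be the extreme costs and $\kappa=\delta_{\max}/\delta_{\min}$. Let $\kappa_0\le\kappa$ be the largest ratio between two costs of the same type, so that $\kappa_0=1$ for uniform costs.

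\begin{theorem}\label{thm:fpt}
Borda-\SB{} can be solved in time $2^{O(\kappa\kappa_0)}\poly(L)$.
\end{theorem}

\paragraph{Bounding the dual.}
Let the \emph{bonus LP} be~\eqref{eq:lp} with one more variable $\xi\ge0$, of cost $\delta_{\max}$, added to the left-hand side of every winning constraint. In other words, the briber may buy points for $c^*$ directly. This option does not help.

\begin{lemma}\label{lem:bonus}
A feasible solution of the bonus LP, given by its nonzero variables, can be turned in polynomial time into a feasible solution of~\eqref{eq:lp} of no greater cost.
\end{lemma}

\begin{proof}
Suppose that $\xi>0$ and that $x_{t\to\rho}>0$ for some $\rho$ in which $c^*$ is not first. Take mass $\min(\xi,x_{t\to\rho})$ from this variable, swap $c^*$ with its predecessor in that mass, and decrease $\xi$ by the same amount. Per unit of mass, every margin grows by at least $1$ and the bribery cost by at most $\delta_{\max}$. So the solution stays feasible and its cost does not increase.

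Each step either sets $\xi=0$ or moves $c^*$ up in an entire variable, so there are polynomially many steps. At the end either $\xi=0$, or $c^*$ is first everywhere and wins without $\xi$.
\end{proof}

\paragraph{Pricing with small values.}
In the dual, the new variable bounds the $\ell_1$-norm of the vector of values. Then only a few items have large values, and they cannot pay for much disorder among the others.

\begin{lemma}\label{lem:pricing}
Let $K\ge1$, let $y\in\mathbb Q^n$ satisfy $\|y\|_1\le K$, and let $1\le\delta(p,q)\le\kappa_0$ for all $p<q$. A permutation maximizing
\[
 \sum_p y_p\rho(p)-\sum_{p<q,\ \rho(p)>\rho(q)}\delta(p,q)
\]
can be found in time $2^{O(K\kappa_0)}$ times a polynomial in the input length.
\end{lemma}

\begin{proof}
Call an item $h$ \emph{large} if $|y_h|>1/4$, and \emph{small} otherwise. There are at most $4K$ large items. Undoing an inversion of two adjacent small items gains at least $1/2$. Swapping a small item with an adjacent large item $h$ changes the objective by at most $|y_h|+1/4+\kappa_0\le6\kappa_0|y_h|$ in absolute value. Fix an optimal $\rho$ and put $R=\lceil12\kappa_0K\rceil$.

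\begin{claim}
Fix $j$, and call a small item $p$ \emph{low} if $p\le j$ and \emph{high} otherwise. In $\rho$, at most $R$ low items come after some high item, and at most $R$ high items come before some low item.
\end{claim}

\begin{proofclaim}
Consider the subsequence of small items. The low items that come after a high item form maximal runs, each directly preceded in the subsequence by a high item. Move this high item to just after its run. It passes the items of the run and some set $B$ of large items. By optimality, the run has length at most $12\kappa_0\sum_{h\in B}|y_h|$. The sets $B$ of different runs are disjoint, so summing gives the first bound. For the second, take each maximal run of high items that is followed by a low item, and move that low item to just before the run.
\end{proofclaim}

Apply the claim with $j=p-1$ and with $j=p$. It shows that a small item $p$ is inverted with at most $R$ small items of lower index and at most $R$ small items of higher index. Its rank among the small items therefore changes by at most $R$. So a prefix of $\rho$ with exactly $u$ small items contains the first $u-R$ small items of the initial order, and none beyond the first $u+R$. Hence all prefixes of $\rho$ lie in an explicit family $\mathcal F$ of at most $(n+1)2^{2R+4K}$ sets.

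Form a digraph on $\mathcal F$ with an arc from $S$ to $S\cup\{p\}$ of length $y_p(|S|+1)-\sum_{q\in S,\,q>p}\delta(p,q)$. It is acyclic. Every path from $\emptyset$ to $[n]$ describes a permutation whose objective value is the length of the path, and $\rho$ is among them. A longest such path solves the problem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
The bonus LP is feasible and has a nonnegative objective. Its dual constraints are
\[
 \zeta\ge0,\qquad \sum_{c\ne c^*}\zeta_c\le\delta_{\max},\qquad
 \alpha_t+\sum_{c\ne c^*}\zeta_cd_{\rho,c}\le\pi_t(\rho)\quad\text{for all }t,\rho.
\]
To separate, check the first two conditions directly. If they hold, consider each type $t$ in turn, and let $q$ be its smallest cost. Set $y_c=\zeta_c/q$ for $c\neq c^*$ and $y_{c^*}=-\sum_c\zeta_c/q$. Then $\|y\|_1\le2\kappa$ and
\[
 \sum_{c\ne c^*}\zeta_cd_{\rho,c}-\pi_t(\rho)=q\Big(\sum_{c\in C}y_c\rank(c,\rho)-\pi_t(\rho)/q\Big).
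\]
After numbering the candidates along $\sigma_t$, Lemma~\ref{lem:pricing} with $K=2\kappa$ maximizes this expression, and so finds a violated constraint of type $t$ if there is one. Proposition~\ref{prop:gls} now solves the bonus LP in the stated time. The bonus LP is a relaxation of~\eqref{eq:lp}, so Lemma~\ref{lem:bonus} yields an optimal move.
\end{proof}

\section{Hardness Results}

We first prove that pricing is hard. We then embed one pricing instance into one bribery instance, and derive both bribery theorems from this embedding.

\subsection{Hardness of \IPM}

\begin{theorem}\label{thm:ipm}
Given integers $k_1,\dots,k_n\ge D\ge1$ and $\Theta$, all in unary, it is NP-complete to decide whether some permutation $\rho$ satisfies
\[
 \phi(\rho):=\sum_i k_i\rho(i)-D\inv(\rho)\ \ge\ \Theta .
\]
In particular, \IPM{} is strongly NP-hard.
\end{theorem}

Note that $\phi=Df$ for the values $y_i=k_i/D$.

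\paragraph{Pairwise form.}
For distinct items $p,q$, define
\[
 w(p,q)=y_q-y_p+\begin{cases}+1&\text{if $p$ precedes $q$ in the initial order,}\\-1&\text{otherwise.}\end{cases}
\]
Thus $w(q,p)=-w(p,q)$. The position of an item is one plus the number of its predecessors, which gives
\begin{equation}\label{eq:pair}
 f(\rho)=\frac{n+1}{2}\sum_iy_i-\frac12\binom n2+\frac12\sum_{\rho(p)<\rho(q)}w(p,q).
\end{equation}
We will give each item $p$ a positive integer \emph{multiplicity} $m_p$ and maximize
\[
 W(\rho)=\sum_{\rho(p)<\rho(q)}m_pm_q\,w(p,q).
\]
Multiplicities are removed by a standard cloning argument~\cite{Con}. We include the averaging proof, which also appears in~\cite{Pet}.

\begin{lemma}\label{lem:clone}
Replace every item $p$ by $m_p$ copies of value $y_p$, consecutive in the initial order. In the new instance, the maximum of the last sum in~\eqref{eq:pair} equals $\sum_p\binom{m_p}2+\max W$.
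\end{lemma}

\begin{proof}
Keeping the copies of each item together and in their initial order attains this value. Conversely, fix an order of all copies. Pairs of copies of the same item contribute at most $\sum_p\binom{m_p}2$. Choose one copy of each item independently and uniformly at random. The expected value of $W$ on the induced order is exactly the contribution of all other pairs, which is therefore at most $\max W$.
\end{proof}

\paragraph{The idea.}
Two items $a,b$ with $y_a=y_b+1$, where $a$ is initially before $b$, have $w(a,b)=0$. Such a pair is a \emph{switch}: its two orders are equally good. We arrange heavy switches in a grid, with a row for each clause and a column for each variable, and force them to appear row by row. Light items, the \emph{probes}, then look for their best positions among the switches. The best position of a probe is between the two items of a switch, provided that the switch is in the right state.

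Some probes test a clause within one row. Others pass the state of a variable from a row to the next. This is possible because the initial order lists the $a$-items column by column, so two switches that are a whole row apart in the final order have items close together in the initial one.

\paragraph{The construction.}
We reduce from \textsc{Monotone SAT}, in which each clause has only positive or only negative literals. It is NP-complete~\cite[problem~LO2]{GJ}. Let the variables be $1,\dots,\nu$. View the clauses as nonempty sets of variables $\Gamma_1,\dots,\Gamma_\ell$, where the first $\ell^+\ge1$ are positive and the rest are negative. Put
\[
 \lambda=32\nu,\qquad \beta=\frac1{\lambda+1},\qquad T=64\ell\nu,\qquad D=4T^5,\qquad M=2DT^4 .
\]
For $r\in[\ell]$ and $v\in[\nu]$, let $\omega_{r,v}=2$ if $v\in\Gamma_r$, and $\omega_{r,v}=1$ otherwise. Each item gets an \emph{ideal value} $\bar y$, which we perturb later.

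\begin{itemize}
\item The \emph{switch} $(r,v)$ consists of the \emph{heavy} items $a_{r,v}$ and $b_{r,v}$. Their ideal values are $r+1$ and $r$, and their \emph{weights} are $\wt(a_{r,v})=\lambda\omega_{r,v}$ and $\wt(b_{r,v})=\omega_{r,v}$. We order switches lexicographically.
\item The \emph{clause probe} $g_r$ has ideal value $r+\beta$ if $\Gamma_r$ is positive, and $r+2-\beta$ if it is negative.
\item For $r<\ell$, the \emph{link probe} $e_{r,v}$ has ideal value $r+1+\theta_{r,v}$. Here $\theta_{r,v}=A/(A+A')$, where
\[
 P=\sum_{u\ge v}\omega_{r,u},\quad P'=\sum_{u\le v}\omega_{r+1,u},\quad
 A=\lambda P+P'-\omega_{r+1,v},\quad A'=\lambda P'+P-\omega_{r,v}.
\]
\end{itemize}
Since $A,A'\ge\lambda$ and $A+A'\le(\lambda+1)(P+P')\le8\lambda\nu$, we have
\begin{equation}\label{eq:theta}
 \min(\theta_{r,v},1-\theta_{r,v})\ge\frac1{8\nu}=\frac4\lambda .
\end{equation}

The initial order has four consecutive parts:
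\begin{enumerate}
\item the negative clause probes, in any order;
\item for $v=1,\dots,\nu$, the block $a_{\ell,v},\ e_{\ell-1,v},\ a_{\ell-1,v},\ \dots,\ a_{2,v},\ e_{1,v},\ a_{1,v}$;
\item the positive clause probes, in any order;
\item the items $b_{r,v}$, in lexicographic order.
\end{enumerate}

A heavy item $h$ has multiplicity $M\wt(h)$, and a probe has multiplicity $1$. Both items of switch $(r,v)$ get the value $y=\bar y+((r-1)\nu+v)/D$. The value of a probe is $\bar y$ rounded up to a multiple of $1/D$. Let $\bar w$ be defined like $w$, but from the ideal values. There are at most $T$ items, and
\begin{equation}\label{eq:bounds}
 \wt(h)\le T,\qquad |w|\le T,\qquad|\bar w|\le T,\qquad |w-\bar w|\le T/D .
\end{equation}

\paragraph{The heavy items.}
An order of the heavy items is \emph{regular} if it lists the switches one after another in lexicographic order, each in either internal order. In a regular order, a switch is \emph{on} if its $a$-item comes first and \emph{off} otherwise. Let $X_r$ be the set of $v$ such that $(r,v)$ is on. The sets $X_1,\dots,X_\ell$ can be chosen arbitrarily.

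\begin{lemma}\label{lem:regular}
Pairs of heavy items contribute the same amount $W_0$ to $W$ in every regular order, and at most $W_0-2M^2/D$ in every other order.
\end{lemma}

\begin{proof}
Within a switch, $w=0$. Let $(r,u)$ be lexicographically before $(r',v)$. Then
\[
 \bar w(a_{r,u},b_{r',v})=\bar w(b_{r,u},a_{r',v})=r'-r\ge0,\qquad \bar w(b_{r,u},b_{r',v})=r'-r+1>0 .
\]
Also, $\bar w(a_{r,u},a_{r',v})$ equals $1$ if $r'=r$, and is at least $r'-r-1\ge0$ if $r'>r$. The perturbation adds at least $1/D$ to each of these four numbers. So a regular order puts every pair in its better direction. Any other order reverses a pair from two different switches, and loses at least $2M^2/D$.
\end{proof}

\paragraph{The probes.}
For a probe $e$ and a set $S$ of heavy items, let
\[
 F_e(S)=\sum_{h\in S}\wt(h)\,\bar w(h,e).
\]
As $S$ runs through the prefixes of a regular order, $F_e(S)$ traces a walk with one \emph{step} per heavy item. We call its values \emph{heights}. Heights between two switches do not depend on which switches are on. Each probe has a \emph{requirement}:
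\begin{itemize}
\item a positive clause probe $g_r$ requires $\Gamma_r\cap X_r\ne\emptyset$;
\item a negative clause probe $g_r$ requires $\Gamma_r\not\subseteq X_r$;
\item a link probe $e_{r,v}$ requires $v\notin X_r$ or $v\in X_{r+1}$.
\end{itemize}

\begin{lemma}\label{lem:probe}
For every probe $e$ one can compute in polynomial time a number $H_e$ with the following property. In every regular order, the maximum height of $e$ equals $H_e$ if its requirement holds, and is at most $H_e-1/T$ otherwise.
\end{lemma}

\begin{proof}
\emph{Positive clause probes.} For $e=g_r$ we have
\[
 \bar w(a_{r',u},e)=r-r'+\beta,\qquad \bar w(b_{r',u},e)=r-r'+\beta-1 .
\]
All steps before row $r$ go up, and all steps after row $r$ go down. Since $\lambda\beta=1-\beta$, switch $(r,u)$ has $a$-step $+\omega_{r,u}(1-\beta)$ and $b$-step $-\omega_{r,u}(1-\beta)$. So the walk returns to a common height $h_0$ after each switch of row $r$. It exceeds $h_0$ only inside those switches of row $r$ that are on, and there by $\omega_{r,u}(1-\beta)$. Set $H_e=h_0+2(1-\beta)$. This height is reached if some $u\in\Gamma_r$ lies in $X_r$. Otherwise the maximum is at most $H_e-(1-\beta)$.

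\emph{Negative clause probes.} Now
\[
 \bar w(a_{r',u},e)=r-r'-\beta,\qquad \bar w(b_{r',u},e)=r-r'+1-\beta .
\]
Again the walk rises before row $r$ and falls after it. In row $r$, the $a$-step is $-\omega_{r,u}(1-\beta)$ and the $b$-step is $+\omega_{r,u}(1-\beta)$. The same argument applies with ``off'' in place of ``on''.

\emph{Link probes.} Let $e=e_{r,v}$ and $\theta=\theta_{r,v}$. Then
\[
 \bar w(a_{r',u},e)=r-r'+\theta\pm1,\qquad \bar w(b_{r',u},e)=r-r'+\theta,
\]
where the sign is $+$ exactly when $u<v$, or $u=v$ and $r'>r$. The walk thus has four phases.
\begin{center}
\begin{tabular}{clcc}
\toprule
phase & switches & $\bar w(a,e)$ & $\bar w(b,e)$\\
\midrule
I & before $(r,v)$ & $>0$ & $>0$\\
II & $(r,v),\dots,(r,\nu)$ & $\theta-1$ & $\theta$\\
III & $(r+1,1),\dots,(r+1,v)$ & $\theta$ & $\theta-1$\\
IV & after $(r+1,v)$ & $<0$ & $<0$\\
\bottomrule
\end{tabular}
\end{center}
Let $h_1$ be the height at the start of phase II, and $h_2$ the height at the end of phase III. Phase I stays at or below $h_1$, and phase IV at or below $h_2$.

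In phase II, each $a$-step falls by at least $4$, by~\eqref{eq:theta}, and each $b$-step rises by less than $2$. Hence the walk can exceed $h_1$ in this phase only inside the first switch $(r,v)$. It does so exactly when that switch is off, and then reaches $h_1+\omega_{r,v}\theta$.

In phase III, each $a$-step rises by at least $4$ and each $b$-step falls by less than $2$. Reading the phase backwards, the walk can exceed $h_2$ only inside the last switch $(r+1,v)$. It does so exactly when that switch is on, and then reaches $h_2+\omega_{r+1,v}(1-\theta)$.

Summing the steps between these two peaks shows that the second minus the first is
\[
 (\theta-1)\lambda P+\theta(P-\omega_{r,v})+\theta\lambda P'+(\theta-1)(P'-\omega_{r+1,v})=\theta A'-(1-\theta)A=0 .
\]
Let $H_e$ be their common height. It is reached when the requirement holds. Otherwise the maximum is at most $\max(h_1,h_2)\le H_e-1/(8\nu)$, by~\eqref{eq:theta}.
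\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ipm}]
Membership in NP is clear. For hardness, we first note that all requirements can be met at once if and only if the formula is satisfiable. Given a satisfying assignment, let every $X_r$ be its set of true variables. Conversely, the link requirements give $X_1\subseteq\dots\subseteq X_\ell$. Then $X_{\ell^+}$ meets every positive clause and contains no negative clause, so it defines a satisfying assignment.

Let $\mathcal H$ be the set of heavy items. Given an order $\rho$ of all items, let $S_e$ be the set of heavy items before probe $e$, and let $W_{\mathcal H}(\rho)$ be the contribution of the pairs of heavy items. With $\bar w$ in place of $w$, the pairs formed by $e$ and a heavy item contribute $M(2F_e(S_e)-F_e(\mathcal H))$. By~\eqref{eq:bounds}, replacing $w$ by $\bar w$ causes a total error of at most $MT^4/D=M/(4T)$. Pairs of probes contribute at most $T^3\le M/(4T)$ in absolute value. Hence
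\begin{equation}\label{eq:approx}
 \Big|\,W(\rho)-W_{\mathcal H}(\rho)-M\sum_e\big(2F_e(S_e)-F_e(\mathcal H)\big)\Big|\le\frac M{2T}.
\end{equation}
Define
\[
 \Theta_0=W_0+M\sum_e\big(2H_e-F_e(\mathcal H)\big)-\frac MT .
\]

If the formula is satisfiable, choose a regular order meeting all requirements, and insert each probe where its height is $H_e$. Then $W\ge\Theta_0+M/T-M/(2T)>\Theta_0$.

Suppose that the formula is unsatisfiable, and consider any $\rho$. If its heavy items are in a regular order, then some requirement fails. Lemma~\ref{lem:probe} and~\eqref{eq:approx} give
\[
 W(\rho)\le\Theta_0+M/T-2M/T+M/(2T)<\Theta_0 .
\]
If they are not, we use that $|2F_e(S)-F_e(\mathcal H)|\le T^3$ for every $S$. Each $H_e$ is of the form $F_e(S)$, so $\Theta_0\ge W_0-MT^4-M/T$. Since $2M^2/D=4MT^4$, Lemma~\ref{lem:regular} and~\eqref{eq:approx} give
\[
 W(\rho)\le W_0-4MT^4+MT^4+M/(2T)<\Theta_0 .
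\]

Thus $\max W\ge\Theta_0$ if and only if the formula is satisfiable. Clone the items as in Lemma~\ref{lem:clone}, which gives $n\le MT^2$ items, and put $k_i=Dy_i$. These are integers between $D$ and $DT$. Lemma~\ref{lem:clone} and~\eqref{eq:pair} turn $\Theta_0$ into a threshold for $\phi=Df$, which we round up to an integer $\Theta$ because $\phi$ is integral. All these numbers are polynomially bounded in $\ell\nu$.
\end{proof}

\subsection{A Direct Bridge: Pricing to Bribery}

Fix an instance of the problem in Theorem~\ref{thm:ipm} with $n\ge2$, and let
\[
 \phi^*=\max_\rho\phi(\rho),\qquad Q=1+\sum_ik_i>D .
\]
We treat both bribery theorems at once, using a parameter $G\in\{1,Q/D\}$. The candidates are $c^*$, a list $N=(c_1,\dots,c_n)$, a list of dummies $Z=(z_1,\dots,z_Q)$, and a list $Y$ of at least $n(Q^2+1)$ further dummies. The score vector has $s_m=0$, its last $n-1$ gaps equal $G$, and all its other gaps equal $1$.

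\begin{lemma}\label{lem:bridge}
One can construct, in time polynomial in $m$, a \SB{} instance on these candidates and scores whose optimal cost is exactly
\[
 nQ(Q-1)-\phi^* .
\]
Its costs are uniform. One type has price $GD$ and all others have price $Q$. The masses are multiples of $1/(DQ^2)$ and are polynomially bounded in $m$.
\end{lemma}

One type will carry the pricing instance. For each $i$, a further type lets the briber shift $c^*$ past $k_i-1$ dummies and then past $c_i$. At the dual point with $\zeta_{c_i}=k_i$ and zero on the dummies, this shift exactly breaks even. Together these shifts can repair whatever margins the first type leaves, so that only the value of $\phi$ affects the total cost.

\paragraph{Safe rankings.}
The lower bound will use the dual point just described. Let $g(\rho)=\sum_ik_i\,d_{\rho,c_i}$. Given a ranking $\sigma$, let $I$ be the set of $i$ with $c_i$ above $c^*$. We call $\sigma$ \emph{safe} if
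\begin{itemize}
\item $Y$ occupies its last $|Y|$ positions, and
\item at least $\sum_{i\in I}(k_i-1)$ members of $Z$ lie above $c^*$ and below every $c_i$ with $i\in I$.
\end{itemize}
We call these members of $Z$ \emph{separators}.

\begin{lemma}\label{lem:safe}
If a type has a safe ranking $\sigma$ and price $Q$, then its cost function satisfies $g(\rho)-g(\sigma)\le\pi(\rho)$ for all $\rho$.
\end{lemma}

\begin{proof}
Put $\eta_{c_i}=k_i$, $\eta_{c^*}=1-Q$, and $\eta_c=0$ for dummies. Then $g=g_1+g_2$, where
\[
 g_1(\rho)=\sum_c\eta_c\rank(c,\rho),\qquad
 g_2(\rho)=(G-1)\sum_c\eta_c\max\{0,\rank(c,\rho)-(m-n+1)\}.
\]
The quantity $g_1(\rho)-g_1(\sigma)-\pi(\rho)$ is the sum of $\eta_c-\eta_{c'}-Q$ over the pairs with $c$ above $c'$ in $\sigma$ and below it in $\rho$. A pair $(c_i,c^*)$ with $i\in I$ contributes $k_i-1$. Every other pair contributes at most $-1$.

If some pair $(c_i,c^*)$ is inverted, then every separator is inverted with $c_i$ or with $c^*$. These inversions cancel all positive terms. Therefore $g_1(\rho)-g_1(\sigma)-\pi(\rho)\le-J$, where $J$ is the number of inverted pairs between $N$ and $Y$.

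Finally, $g_2(\sigma)=0$. If no member of $N$ is in the last $n$ positions of $\rho$, then $g_2(\rho)\le0$. Otherwise $J\ge|Y|-n\ge nQ^2$, while $g_2(\rho)\le(G-1)(Q-1)(n-1)\le nQ^2$. In both cases $g_2(\rho)\le J$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bridge}]
Write $N_{-i}$ for $N$ without $c_i$, and $\rev{X}$ for the reverse of a list $X$. We create three groups of types.

\emph{The pricing type} has ranking $\sigma_0=(c^*\succ Z\succ Y\succ N)$, mass $1/G$, and price $GD$.

\emph{The pinning type} $i\in[n]$ has mass $2n$, price $Q$, and ranking
\[
 c_i\succ z_1\succ\dots\succ z_{k_i-1}\succ c^*\succ N_{-i}\succ z_{k_i}\succ\dots\succ z_Q\succ Y .
\]

\emph{The padding types} have price $Q$ and come in pairs of equal mass:
\begin{align*}
 \mathcal A_i:&\quad c^*\succ N_{-i}\succ z_1\succ c_i\succ z_2\succ\dots\succ z_Q\succ Y,
 && c^*\succ c_i\succ\rev{N_{-i}}\succ Z\succ Y;\\
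 \mathcal B:&\quad N\succ Z\succ c^*\succ Y,
 && c^*\succ\rev N\succ\rev Z\succ Y .
\end{align*}
All pinning and padding rankings are safe, and in them the candidates outside $Y$ occupy positions where the gaps are $1$.

\begin{claim}\label{cl:pad}
The padding masses can be chosen so that, before bribery, the total margin of $c^*$ is exactly $i-nQ$ over each $c_i$, and nonnegative over each dummy.
\end{claim}

\begin{proofclaim}
With unit mass on both rankings, $\mathcal A_i$ adds $n+2$ to the margin over $c_i$ and $n+1$ to the margin over every other member of $N$. It adds at least $2$ for every dummy. The pair $\mathcal B$ adds $-Q$ for every member of $N$ and a positive amount for every dummy.

Let $u_c$ be the margin over $c$ produced by the pricing and pinning types, and let $U=nQ+\lceil\max_c|u_c|\rceil$. Give each ranking of $\mathcal A_i$ the mass
\[
 \gamma_i=2U+(i-nQ)-u_{c_i}\ \ge\ U .
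\]
The margin over $c_i$ becomes $i-nQ+\Lambda$, where $\Lambda=2U+(n+1)\sum_j\gamma_j$. The margin over a dummy becomes at least $-U+2U\ge0$. Now give each ranking of $\mathcal B$ the mass $\Lambda/Q$. The numbers $u_c$ are polynomially bounded multiples of $1/(DQ)$, so the masses have the form stated in the lemma.
\end{proofclaim}

For a permutation $\rho$ of $[n]$, let $\hat\rho$ be obtained from $\sigma_0$ by putting each $c_i$ at position $m-n+\rho(i)$. Moving the whole pricing type to $\hat\rho$ costs $D\inv(\rho)$. It adds $\rho(i)-i$ to the margin over $c_i$, and does not change the margins over dummies.

\emph{Upper bound.} Let $\rho$ attain $\phi^*$, and move the pricing type to $\hat\rho$. The margin over $c_i$ is now $\rho(i)-nQ$. Put $E=\sum_jk_j\rho(j)\le n(Q-1)$ and
\[
 p_i=n-\rho(i)+E/Q\ \in\ [0,2n].
\]
In mass $p_i$ of pinning type $i$, shift $c^*$ to the top. Per unit of mass, this costs $Qk_i$, gives $c^*$ exactly $k_i$ points, and takes one point from $c_i$ and from each dummy passed. We have
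\[
 \sum_jk_jp_j=n(Q-1)-E+(Q-1)E/Q=n(Q-1)-E/Q .
\]
So the margin over $c_i$ grows by $p_i+\sum_jk_jp_j=nQ-\rho(i)$ and becomes $0$. No margin over a dummy decreases, and hence $c^*$ wins. The total cost is
\[
 D\inv(\rho)+Q\sum_jk_jp_j=D\inv(\rho)+nQ(Q-1)-E=nQ(Q-1)-\phi^* .
\]

\emph{Lower bound.} Let $\rho'$ be any ranking, and let $\rho$ be the permutation it induces on $N$. Compared with $\rho'$, the ranking $\hat\rho$ has $c^*$ at least as high and each $c_i$ at least as low. It also costs the pricing type no more. Writing $\pi_0$ for the cost function of that type, we get
\[
 g(\rho')-g(\sigma_0)-\pi_0(\rho')\le g(\hat\rho)-g(\sigma_0)-\pi_0(\hat\rho)\le G\Big(\phi^*-\sum_ik_i\,i\Big).
\]
Now take any winning move $x$, and add up its final margins over the $c_i$ with coefficients $k_i$. Use Claim~\ref{cl:pad} for the initial margins, the last inequality for the pricing type of mass $1/G$, and Lemma~\ref{lem:safe} for all other types:
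\begin{align*}
 0&\le\sum_ik_i(i-nQ)+\sum_{t,\rho'}x_{t\to\rho'}\big(g(\rho')-g(\sigma_t)\big)\\
  &\le\sum_ik_i(i-nQ)+\operatorname{cost}(x)+\phi^*-\sum_ik_i\,i
  \ =\ \operatorname{cost}(x)+\phi^*-nQ(Q-1).\qedhere
\end{align*}
\end{proof}

\subsection{Hardness for Borda and for Unit Costs}

\begin{theorem}\label{thm:borda}
Borda-\SB{} with uniform costs is strongly NP-complete. For every fixed $\varepsilon>0$, this holds even if all types but one have the same price, the remaining type has a smaller positive price, and the ratio of the two prices is at most $m^\varepsilon$.
\end{theorem}

\begin{proof}
Membership in NP was noted in Section~\ref{sec:prelim}. Apply Lemma~\ref{lem:bridge} with $G=1$ and $|Y|=\max\{n(Q^2+1),\lceil Q^{1/\varepsilon}\rceil\}$. The rule is Borda, and the prices are $D<Q\le m^\varepsilon$. The optimal cost is at most $nQ(Q-1)-\Theta$ if and only if $\phi^*\ge\Theta$. After multiplying the masses and this budget by $DQ^2$, all numbers are polynomially bounded integers. The result follows from Theorem~\ref{thm:ipm}.
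\end{proof}

A type of price $q$ is additively separable, with $a_j=q$ and $b_j=0$. So Theorem~\ref{thm:borda} also covers additively separable costs.

\begin{theorem}\label{thm:unit}
\SB{} with unit costs is strongly NP-complete when the scoring protocol is part of the input, even if its gaps are positive and take only two values.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:bridge} with $G=Q/D$ and $|Y|=n(Q^2+1)$, and use the budget $nQ(Q-1)-\Theta$. Every type now has price $Q$. Dividing the prices and the budget by $Q$ gives unit costs. Multiplying the scores by $D$ gives the integer gaps $D$ and $Q$, and does not change the winners. Conclude as for Theorem~\ref{thm:borda}.
\end{proof}

A protocol with a single positive gap value is equivalent to Borda, which is tractable with unit costs. Thus the number two cannot be lowered in either theorem unless $P=NP$.

\section{Future Work}

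\paragraph{The price ratio.}
With uniform costs, Borda-\SB{} is polynomial for $\kappa=O(\log m)$ and NP-complete for $\kappa\le m^\varepsilon$. We do not know the best dependence on $\kappa$.

\begin{openproblem}
Can Borda-\SB{} with uniform costs be solved in time $2^{o(\kappa)}\poly(L)$?
\end{openproblem}

\paragraph{Few types.}
Our reduction uses only two prices, but $3n+3$ types. Is the uniform-cost problem still hard when the number of types is constant?

\paragraph{Other scoring protocols.}
With unit costs, Borda and $k$-Approval are tractable~\cite{KMVS}, while the protocols of Theorem~\ref{thm:unit} are not. A classification of the tractable families of score vectors remains open.

\end{document}
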